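\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cI}{\mathcal I}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Inverse Problem}

\begin{document}

\title[The left half-inverse problem]
{The left half-inverse problem for perturbed Bessel operators: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Xu, Yang, Bondarenko and Xia proved that a perturbed Bessel operator on $(0,1)$ is determined by its spectrum, its potential on $(0,1/2)$ and finitely many norming constants, and they found the least number $M$ of norming constants that suffices. We give a short direct proof of both statements. It covers every $l\geq-1/2$, every $p\in[1,+\infty]$, and the Dirichlet and Robin conditions at once. We show that operators sharing the spectrum and the left half of the potential are told apart by a single polynomial of degree less than $M$, whose values at the eigenvalues record the norming constants. Uniqueness follows by counting its zeros. Conversely, the operator belonging to a given polynomial is obtained by solving a linear system. This proves minimality and also describes all solutions of the problem.
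\end{abstract}

\maketitle

\section{Introduction}

Fix $l\geq-\frac12$. With a real-valued potential $q\in L^1(0,1)$ we associate the expression
\[
 \mathcal L_q:=-\frac{\dd^2}{\dd x^2}+V(x),\qquad V(x):=\frac{l(l+1)}{x^2}+q(x),\qquad 0<x\leq1,
\]
and the boundary condition
\begin{equation}\label{bc}
 f'(1)+\beta f(1)=0,\qquad \beta\in\R\cup\{\infty\}.
\end{equation}
The value $\beta=\infty$ stands for $f(1)=0$. If $l<\frac12$, we also require $x^{-l-1}f(x)$ to have a finite limit at $0$. The resulting operator in $L^2(0,1)$ is self-adjoint, and its spectrum $\sigma(q,\beta)$ consists of simple eigenvalues $\lambda_1<\lambda_2<\cdots$; see \cite{KST}. We say that $\beta$ and $\tilde\beta$ are \emph{of the same type} if both are real or both are infinite.

Two solutions $\phi(x,\lambda)$ and $\psi(x,\lambda)$ of $\mathcal L_qf=\lambda f$ will be used. They are fixed by
\[
 \lim_{x\to0}\frac{\phi(x,\lambda)}{x^{l+1}}=\frac{\sqrt\pi}{2^{l+1}\Gamma(l+\frac32)},\qquad
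 \bigl(\psi(1,\lambda),\psi'(1,\lambda)\bigr)=
 \begin{cases}(0,-1),&\beta=\infty,\\(1,-\beta),&\beta\in\R.\end{cases}
\]
To each eigenvalue belong a real number $\kappa_n\neq0$ and a norming constant $\tau_n$:
\[
 \psi(x,\lambda_n)=\kappa_n\phi(x,\lambda_n),\qquad \tau_n:=\int_0^1\phi(x,\lambda_n)^2\,\dd x.
\]
A tilde marks the corresponding objects for a second pair $(\tilde q,\tilde\beta)$.

For regular operators, Hochstadt and Lieberman \cite{HL} showed that one spectrum and either half of the potential determine the other half. Refinements involving smoothness, integrability, norming constants and closed exponential systems are given in \cite{GS,AR,WX,Hor,HS}. For $\mathcal L_q$ the two halves play different roles. Knowledge of $q$ on $(\frac12,1)$ allows one to discard a number of eigenvalues that grows with $l$; see \cite{XYB,LX,DLL}. Knowledge of $q$ on $(0,\frac12+\varepsilon)$ makes the spectrum sufficient \cite{ET}. Our subject is the borderline case $\varepsilon=0$.

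\begin{problem}\label{ip}
Recover $q$ and $\beta$ from $q|_{(0,1/2)}$, the spectrum $\sigma(q,\beta)$, and the numbers $\tau_n$ with $\lambda_n$ in a given set $S\subset\sigma(q,\beta)$.
\end{problem}

Xu, Yang, Bondarenko and Xia \cite{XYBX} determined how large $S$ must be. To state their result, let $p\in[1,+\infty]$ and put
\[
 \nu:=\begin{cases}l,&\beta=\infty,\\ l+1,&\beta\in\R,\end{cases}\qquad
 M:=\begin{cases}\max\bigl\{0,\bigl\lceil\frac{\nu-2+1/p}{2}\bigr\rceil\bigr\},&p<+\infty,\\[1mm]
 \max\bigl\{0,\bigl\lfloor\frac\nu2\bigr\rfloor\bigr\},&p=+\infty.\end{cases}
\]
Thus $M$ is the number called $M_D^{(p)}(l)$ or $M_R^{(p)}(l)$ in \cite{XYBX}. We use it only through the following equivalence, valid for integers $d\geq0$:
\begin{equation}\label{M}
 d<M\quad\Longleftrightarrow\quad s^{\nu-2d-2}\in L^p(0,1).
\end{equation}
Let $\cI_p(q,\beta)$ be the set of pairs $(\tilde q,\tilde\beta)$, with $\tilde q\in L^1(0,1)$ real and $\tilde\beta$ of the same type as $\beta$, such that
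\[
 \tilde q=q\ \text{ a.e. on }(0,\tfrac12),\qquad \tilde q-q\in L^p(\tfrac12,1),\qquad \sigma(\tilde q,\tilde\beta)=\sigma(q,\beta).
\]
In the three theorems below, $l\geq-\frac12$, $p\in[1,+\infty]$, $\beta\in\R\cup\{\infty\}$ and the real potential $q\in L^1(0,1)$ are arbitrary. The first is \cite[Theorem 1.2]{XYBX}.

\begin{theorem}\label{uniq}
Let $(\tilde q,\tilde\beta)\in\cI_p(q,\beta)$ and $S\subset\sigma(q,\beta)$ with $\#S\geq M$. If $\tilde\tau_n=\tau_n$ for all $\lambda_n\in S$, then $\tilde q=q$ a.e. on $(0,1)$ and $\tilde\beta=\beta$.
\end{theorem}

The second says that $M$ cannot be lowered. For $q\in L^p(0,1)$ it gives \cite[Theorems 1.3 and 1.4]{XYBX}, since then $\tilde q\in L^p(0,1)$ as well.

\begin{theorem}\label{sharp}
For every $S\subset\sigma(q,\beta)$ with $\#S<M$ there is $(\tilde q,\tilde\beta)\in\cI_p(q,\beta)$ such that $\tilde q\neq q$ and $\tilde\tau_n=\tau_n$ for all $\lambda_n\in S$.
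\end{theorem}

In \cite{XYBX}, uniqueness is deduced from the closedness criteria and the counting-function test of Horv\'ath and S\'af\'ar \cite{HS}. Minimality requires, in addition, Poisson's integral for Bessel functions, the Paley--Wiener theorem, kernel estimates for transformation operators and a nonlinear surjectivity lemma from \cite{Hor}. We need none of these tools, and we quote no inverse spectral theorem. Our only input is the standard direct spectral theory of $\mathcal L_q$, recalled in Section \ref{sec2}. The closed-system criterion and the local stability and solvability results of \cite{XYBX} are neither used nor reproved here.

The argument also yields all solutions of Inverse Problem \ref{ip}, which are not described in \cite{XYBX}. We take $\deg0=-\infty$.

\begin{theorem}\label{all}
The relation
\begin{equation}\label{tau}
 \frac{\tau_n}{\tilde\tau_n}=1+\frac{R(\lambda_n)}{\kappa_n},\qquad n\geq1,
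\end{equation}
defines a bijection between $\cI_p(q,\beta)$ and the set of real polynomials $R$ with $\deg R<M$ for which the right-hand side of \eqref{tau} is positive for all $n$.
\end{theorem}

The methods have classical sources. Our proof of Theorem \ref{uniq} is a Liouville argument in the line of \cite{HL,GS}. Its closest model is the proof of \cite[Theorem 5.3]{ET}, whose hypothesis forces a certain entire function to vanish; here that function is a polynomial. H\"older's inequality is used as in \cite{AR,HS,LX}, and the last step is Bennewitz's argument \cite{Ben}.

The linear system behind Theorem \ref{sharp} is the Gelfand--Levitan equation \cite{GL} written in an eigenbasis, as in the method of spectral mappings \cite{FY}. Isospectral deformations by a change of norming constants are treated in \cite{PT,JL}. The Gelfand--Levitan equation was applied to regular half-inverse problems in \cite{Sakh,HM}. What we add is the choice of weights $R(\lambda_n)/\kappa_n$, for which the residue theorem shows that the left half of the potential does not move, and a direct estimate of the singularity created at $x=\frac12$.

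Section \ref{sec2} collects the facts we need about the characteristic function. Theorem \ref{uniq} is proved in Section \ref{sec3}, and Theorems \ref{sharp} and \ref{all} in Section \ref{sec4}. Two elementary sums are estimated in Appendix \ref{app}.

\section{The characteristic function $\Delta(\lambda)$}\label{sec2}

Write $W(f,g):=fg'-f'g$ and $\lambda=z^2$ with $\operatorname{Re}z\geq0$. A dot denotes $\partial/\partial\lambda$. The solutions $\phi$, $\psi$ and their $x$-derivatives are entire in $\lambda$. The zeros of
\[
 \Delta(\lambda):=W(\psi,\phi)=\begin{cases}\phi(1,\lambda),&\beta=\infty,\\ \phi'(1,\lambda)+\beta\phi(1,\lambda),&\beta\in\R,\end{cases}
\]
are the eigenvalues. Green's formula reads
\begin{equation}\label{green}
 (\lambda-\mu)\int_0^x\phi(y,\lambda)\phi(y,\mu)\,\dd y=W\bigl(\phi(\cdot,\lambda),\phi(\cdot,\mu)\bigr)(x).
\end{equation}
For $x=1$ and $\mu=\lambda_n$ its right-hand side is $-\Delta(\lambda)/\kappa_n$. Hence
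\begin{equation}\label{dot}
 \dot\Delta(\lambda_n)=-\kappa_n\tau_n\neq0.
\end{equation}

Put $\theta:=\pi(l-\frac\nu2)$. Let $\rho(t):=1/t$ if $l>-\frac12$, and $\rho(t):=(\ln t)/t$ if $l=-\frac12$. By \cite[Lemma 2.2 and Theorem 2.5]{KST} and the large-argument behavior of Bessel functions,
\begin{equation}\label{phi}
\begin{aligned}
 \phi(x,z^2)&=z^{-l-1}\Bigl[\sin\bigl(zx-\tfrac{l\pi}2\bigr)+O\bigl(\rho(|z|)e^{|\im z|x}\bigr)\Bigr],\\
 \phi'(x,z^2)&=z^{-l}\Bigl[\cos\bigl(zx-\tfrac{l\pi}2\bigr)+O\bigl(\rho(|z|)e^{|\im z|x}\bigr)\Bigr]
\end{aligned}
\end{equation}
as $|z|\to\infty$, uniformly on compact subsets of $(0,1]$, and
\begin{equation}\label{zn}
 z_n:=\sqrt{\lambda_n}=\pi n+\theta+O(\rho(n)).
\end{equation}
On the same compact sets the equation is regular, so the usual bound holds for large $|z|$:
\begin{equation}\label{psi}
 |\psi(x,z^2)|\leq C|z|^{\nu-l-1}e^{|\im z|(1-x)}.
\end{equation}
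For either type of boundary condition, \eqref{phi} gives
\begin{equation}\label{Delta}
 \Delta(z^2)=z^{\nu-2l-1}\Bigl[\sin(z-\theta)+O\bigl(\rho(|z|)e^{|\im z|}\bigr)\Bigr].
\end{equation}
Let $\Gamma_j$ be the circle $|\lambda|=r_j^2$, where $r_j:=\pi(j+\frac12)+\theta$ and $j$ is large. On $\Gamma_j$ the point $z$ stays at distance at least $\frac\pi2$ from the zeros of $\sin(z-\theta)$. Therefore
\begin{equation}\label{lower}
 |\Delta(z^2)|\geq c|z|^{\nu-2l-1}e^{|\im z|},\qquad z^2\in\Gamma_j,
\end{equation}
with $c>0$ independent of $j$.

\begin{lemma}\label{same}
If $\beta$ and $\tilde\beta$ are of the same type and $\sigma(q,\beta)\subset\sigma(\tilde q,\tilde\beta)$, then $\tilde\Delta=\Delta$. In particular, the two spectra coincide.
\end{lemma}

\begin{proof}
The zeros of $\Delta$ are simple by \eqref{dot}, so $(\tilde\Delta-\Delta)/\Delta$ is entire. By \eqref{Delta} and \eqref{lower}, its maximum modulus on $\Gamma_j$ tends to $0$. Hence it vanishes identically.
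\end{proof}

\section{Proof of Theorem \ref{uniq}}\label{sec3}

We first attach a polynomial to each element of $\cI_p(q,\beta)$.

\begin{lemma}\label{poly}
For every $(\tilde q,\tilde\beta)\in\cI_p(q,\beta)$ there is a real polynomial $R$ with $\deg R<M$ such that $\tilde\kappa_n-\kappa_n=R(\lambda_n)$ for all $n$ and \eqref{tau} holds.
\end{lemma}

\begin{proof}
On $(0,\frac12]$ the two equations coincide and $\tilde\phi=\phi$. By Lemma \ref{same} we have $W(\tilde\psi-\psi,\phi)=\tilde\Delta-\Delta=0$ there, so
\begin{equation}\label{R}
 \tilde\psi(x,\lambda)-\psi(x,\lambda)=R(\lambda)\phi(x,\lambda),\qquad 0<x\leq\tfrac12.
\end{equation}
The factor $R$ is entire, because $\phi(\frac12,\lambda)$ and $\phi'(\frac12,\lambda)$ have no common zero, and it is real on $\R$. Setting $\lambda=\lambda_n$ gives $\tilde\kappa_n-\kappa_n=R(\lambda_n)$. Since $\tilde\kappa_n\tilde\tau_n=\kappa_n\tau_n$ by \eqref{dot}, this implies \eqref{tau}.

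By \eqref{R} and the identity $W(\psi,\tilde\psi)'=(\tilde q-q)\psi\tilde\psi$,
\[
 R\Delta=W(\psi,\tilde\psi)(\tfrac12)=W(\psi,\tilde\psi)(1)-\int_{1/2}^1(\tilde q-q)\psi\tilde\psi\,\dd x.
\]
The Wronskian at $1$ equals $0$ in the Dirichlet case and $\beta-\tilde\beta$ in the Robin case. Put $h(s):=(\tilde q-q)(\frac12+s)$. Then \eqref{psi} and \eqref{lower} yield
\begin{equation}\label{Rbound}
 |R(z^2)|\leq C|z|^{\nu-1}H(|\im z|)\ \text{ on }\Gamma_j,\qquad
 H(t):=e^{-t}+\int_0^{1/2}|h(s)|e^{-2ts}\,\dd s.
\end{equation}
As $H$ is bounded on $[0,+\infty)$, Cauchy's estimates show that $R$ is a polynomial.

Suppose that $R$ has degree $d\geq0$. Taking $z=it$ with $t=r_j\to\infty$ in \eqref{Rbound}, we get $t^{2d+1-\nu}\leq CH(t)$. If $p=+\infty$, then $H(t)=O(1/t)$, so $\nu-2d-2\geq0$. If $p<+\infty$, we split the integral at $t^{-1/2}$ and apply H\"older's inequality:
\[
 H(t)\leq e^{-t}+C\|h\|_{L^p(0,t^{-1/2})}\,t^{-1+1/p}+\|h\|_{L^1}e^{-2\sqrt t}=o(t^{-1+1/p}).
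\]
Hence $\nu-2d-2>-1/p$. In both cases $d<M$ by \eqref{M}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
By \eqref{tau}, the polynomial $R$ of Lemma \ref{poly} vanishes on $S$. Since $\deg R<M\leq\#S$, we have $R=0$. Thus $\tilde\kappa_n=\kappa_n$ for every $n$. For fixed $x\in(0,1]$, the function
\[
 \frac{\phi(x,\lambda)\tilde\psi(x,\lambda)-\tilde\phi(x,\lambda)\psi(x,\lambda)}{\Delta(\lambda)}
\]
is therefore entire. It is $O(1/|z|)$ on $\Gamma_j$ by \eqref{phi}, \eqref{psi} and \eqref{lower}, so it is zero.

Now fix a nonreal $\lambda$. By self-adjointness, $\Delta(\lambda)\neq0$ and $\phi,\tilde\phi$ have no zeros in $(0,1]$. Differentiating $\psi/\phi=\tilde\psi/\tilde\phi$ in $x$ gives $\Delta/\phi^2=\Delta/\tilde\phi^2$. Hence $\tilde\phi=\phi$ on $(0,1]$, because the two agree near $0$. The differential equation gives $\tilde q=q$ a.e. Finally $\tilde\psi=\psi$, so $\tilde\beta=\beta$.
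\end{proof}

\section{Proofs of Theorems \ref{sharp} and \ref{all}}\label{sec4}

Both theorems rest on the following converse of Lemma \ref{poly}.

\begin{proposition}\label{exist}
Let $R$ be a real polynomial of degree $d$, where $0\leq d<M$, and put $w_n:=R(\lambda_n)/\kappa_n$. Then $w_n\to0$. If $1+w_n>0$ for all $n$, there is $(\tilde q,\tilde\beta)\in\cI_p(q,\beta)$ satisfying \eqref{tau}.
\end{proposition}

\begin{proof}
Put $\alpha:=\nu-2d-1$. By \eqref{M} we have $s^{\alpha-1}\in L^p(0,1)$. In particular $\alpha>0$, so $l>0$ and $\rho(t)=1/t$. Let $e_n(x):=\tau_n^{-1/2}\phi(x,\lambda_n)$; these functions form an orthonormal basis of $L^2(0,1)$. All estimates below are uniform for $x\in J:=[\frac14,1]$.

\medskip
\textbf{Step 1. Asymptotics.}
From \eqref{phi} at $x=1$ and \eqref{zn} we get $\kappa_n=(-1)^{n+1}z_n^\nu(1+O(1/n))$. Cauchy's estimate allows us to differentiate \eqref{Delta} at $z_n$, which gives $\dot\Delta(\lambda_n)=\frac12(-1)^nz_n^{\nu-2l-2}(1+O(1/n))$. By \eqref{dot}, $\tau_n=\frac12z_n^{-2l-2}(1+O(1/n))$. Consequently, with a real constant $a$,
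\begin{equation}\label{en}
\begin{gathered}
 e_n=\sqrt2\sin\bigl(z_nx-\tfrac{l\pi}2\bigr)+O(1/n),\qquad
 e_n'=\sqrt2\,z_n\cos\bigl(z_nx-\tfrac{l\pi}2\bigr)+O(1),\\
 w_n=a(-1)^nn^{-1-\alpha}\bigl(1+O(1/n)\bigr).
\end{gathered}
\end{equation}
In particular, $w=(w_n)$ is summable. Writing $x=\frac12+s$ and using \eqref{zn}, we obtain
\begin{equation}\label{wee}
 w_ne_ne_n'=\pi a\,n^{-\alpha}\sin\bigl(2(\pi n+\theta)s-\tfrac{\pi\nu}2\bigr)+O(n^{-1-\alpha}).
\end{equation}
Let $G_{nm}(x):=\int_0^xe_ne_m\,\dd y$. Formula \eqref{green}, together with \eqref{en} and the bound $|\lambda_n-\lambda_m|\geq c|n-m|(n+m)$, gives
\begin{equation}\label{G}
 (\lambda_n-\lambda_m)G_{nm}=e_ne_m'-e_n'e_m,\qquad |G_{nm}|\leq\frac{C}{1+|n-m|}.
\end{equation}

\medskip
\textbf{Step 2. A linear system.}
The matrix $G=G(x)$ represents multiplication by the indicator function of $(0,x)$. It is therefore an orthogonal projection in $\ell^2$, and $G(1)=I$. For $1\leq N\leq\infty$, let $D_N$ be the diagonal matrix with entries $w_n$ for $n\leq N$ and $0$ for $n>N$. It maps $\ell^\infty$ into $\ell^2$ with norm at most $\|w\|_2$. On $\ell^2$ we have $I+GD_NG\geq\delta I$, where $\delta:=\inf_n\min\{1,1+w_n\}>0$.

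For $\xi,\eta\in\ell^\infty$, the equation $\xi+GD_N\xi=\eta$ holds exactly when $\zeta:=\eta-\xi$ lies in $\ell^2$ and $(I+GD_NG)\zeta=GD_N\eta$; indeed, either equation forces $G\zeta=\zeta$. Hence $I+GD_N$ is invertible on $\ell^\infty$, and the norm of its inverse is at most $1+\|w\|_2/\delta$.

With $e:=(e_n(x))_{n\geq1}\in\ell^\infty$, define $u^N=(u_n^N(x))_{n\geq1}$ and $k_N(x)$ by
\begin{equation}\label{system}
 (I+GD_N)u^N=e,\qquad k_N:=-\sum_{n\leq N}w_ne_nu^N_n.
\end{equation}
Write $U=(U_n):=u^\infty$ and $K:=k_\infty$. The vectors $u^N$ are uniformly bounded in $\ell^\infty$, and
\[
 u^N-U=(I+GD_N)^{-1}G(D_\infty-D_N)U.
\]
Thus $u^N\to U$ in $\ell^\infty$ and $k_N\to K$, both uniformly on $J$. Moreover, \eqref{G}, \eqref{system} and Lemma \ref{A1} give, uniformly in $N$,
\begin{equation}\label{close}
 |u_n^N-e_n|\leq C\sum_{m\geq1}\frac{m^{-1-\alpha}}{1+|n-m|}\leq\frac Cn.
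\end{equation}

\medskip
\textbf{Step 3. The left half does not move.}
Fix $x,y\in(0,\frac12]$. By \eqref{dot}, the residue of $R(\lambda)\phi(x,\lambda)\phi(y,\lambda)/\Delta(\lambda)$ at $\lambda_n$ is $-w_ne_n(x)e_n(y)$. By \eqref{phi} and \eqref{lower}, this function is $O(|z|^{-2-\alpha})$ on $\Gamma_j$, and the length of $\Gamma_j$ is $2\pi|z|^2$. The residue theorem therefore gives
\[
 \sum_{n\geq1}w_ne_n(x)e_n(y)=0,\qquad 0<x,y\leq\tfrac12.
\]
As a function of $y$, the series also converges in $L^2(0,1)$, and its coefficient sequence is $D_\infty e(x)$. Hence $G(x)D_\infty e(x)=0$ for $x\in[\frac14,\frac12]$. It follows that
\begin{equation}\label{left}
 U=e\quad\text{and}\quad K=-\sum_{n\geq1}w_ne_n^2=0\qquad\text{on }[\tfrac14,\tfrac12].
\end{equation}

\medskip
\textbf{Step 4. The differential equation for finite $N$.}
In this step $e$ and $u$ denote the first $N$ components of $e$ and $u^N$, while $G$ and $D$ denote the upper left $N\times N$ blocks of $G$ and $D_N$. Put $k:=k_N$, $\Lambda:=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ and $A:=I+GD$. The matrix $A$ is invertible, being a diagonal block of the block triangular operator in \eqref{system}. We have
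\[
 Au=e,\qquad k=-e^TDu,\qquad A'=ee^TD,
\]
and $u\in W^{2,1}(J)$ by Cramer's rule. Differentiating $Au=e$ twice gives
\begin{align}
 Au'&=e'+ke,\label{first}\\
 Au''&=e''+k'e+ke'-(e^TDu')e.\notag
\end{align}
By \eqref{G}, $\Lambda A-A\Lambda=(ee'^T-e'e^T)D$. Applying this to $u$, we find
\[
 A\Lambda u=\Lambda e-ke'-(e'^TDu)e.
\]
Add the last two displayed equations, and use $e''+\Lambda e=Ve$ and $k'=-e'^TDu-e^TDu'$. The result is $A(u''+\Lambda u)=(V+2k')e$, that is,
\begin{equation}\label{ode}
 -(u_n^N)''+(V+2k_N')u_n^N=\lambda_nu_n^N,\qquad n\leq N.
\end{equation}
Since $A^TD=DA$, \eqref{first} also gives $e^TDu'=u^TDAu'=e'^TDu-k^2$. Hence $k'=k^2-2e'^TDu$, or
\begin{equation}\label{kprime}
 k_N'=k_N^2-2\sum_{n\leq N}w_ne_n'(u_n^N-e_n)-2\sum_{n\leq N}w_ne_ne_n'.
\end{equation}

\medskip
\textbf{Step 5. Passage to the limit.}
The terms of the first sum in \eqref{kprime} are $O(n^{-1-\alpha})$ by \eqref{en} and \eqref{close}, so this sum converges uniformly as $N\to\infty$. To the second sum we apply \eqref{wee} and Lemma \ref{A2} with $\gamma=\pi\nu/2$. This is allowed, because $\alpha=1$ means $\nu=2d+2$. We conclude that $k_N'(x)$ converges for $x\neq\frac12$ and that
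\begin{equation}\label{sing}
 |k_N'(x)|\leq C\bigl(1+|x-\tfrac12|^{\alpha-1}\bigr).
\end{equation}
The right-hand side belongs to $L^p(J)$. By dominated convergence, $K$ is absolutely continuous, $k_N'\to K'$ in $L^1(J)$, and $K'\in L^p(J)$.

For fixed $n$, \eqref{ode} now shows that $(u_n^N)''$ converges in $L^1(J)$. Hence $u_n^N\to U_n$ in $W^{2,1}(J)\subset C^1(J)$, and
\begin{equation}\label{ODE}
 -U_n''+(V+2K')U_n=\lambda_nU_n\qquad\text{a.e. on }J.
\end{equation}

\medskip
\textbf{Step 6. The new operator.}
Define $\tilde q:=q$ on $(0,\frac12)$ and $\tilde q:=q+2K'$ on $(\frac12,1)$. Put $\tilde\beta:=\beta-K(1)$ if $\beta\in\R$, and $\tilde\beta:=\infty$ otherwise. By \eqref{left} and \eqref{ODE}, $\tilde\phi(\cdot,\lambda_n)=\tau_n^{1/2}U_n$ on $J$. Since $G(1)=I$, formulas \eqref{system} and \eqref{first} give in the limit
\[
 (1+w_n)U_n(1)=e_n(1),\qquad (1+w_n)U_n'(1)=e_n'(1)+K(1)e_n(1).
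\]
Thus $U_n$ satisfies \eqref{bc} with parameter $\tilde\beta$. So every $\lambda_n$ lies in $\sigma(\tilde q,\tilde\beta)$, and the same two formulas show that $\tilde\psi(\cdot,\lambda_n)=(1+w_n)\kappa_n\tilde\phi(\cdot,\lambda_n)$.

By Lemma \ref{same}, $\tilde\Delta=\Delta$ and $(\tilde q,\tilde\beta)\in\cI_p(q,\beta)$. Finally, \eqref{dot} gives $\tau_n/\tilde\tau_n=\tilde\kappa_n/\kappa_n=1+w_n$, which is \eqref{tau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $R(\lambda):=\varepsilon\prod_{\lambda_n\in S}(\lambda-\lambda_n)$, where an empty product is $1$. The numbers $w_n$ are bounded and proportional to $\varepsilon$, so $1+w_n>0$ for all $n$ if $\varepsilon\neq0$ is small. For the pair given by Proposition \ref{exist}, $\tilde\tau_n=\tau_n$ holds precisely when $\lambda_n\in S$. Since $\tau_n$ depends only on $q$ and $\lambda_n$, it follows that $\tilde q\neq q$.
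\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Lemma \ref{poly} assigns a polynomial to each element of $\cI_p(q,\beta)$. Relation \eqref{tau} determines this polynomial and implies the positivity condition. Two elements with the same polynomial have the same norming constants, so they coincide by Theorem \ref{uniq}. The polynomial $R=0$ comes from $(q,\beta)$, and every other admissible polynomial is attained by Proposition \ref{exist}.
\end{proof}

\appendix
\section{Two auxiliary estimates}\label{app}

\begin{lemma}\label{A1}
For $\alpha>0$ there is $C$ such that $\sum_{m\geq1}m^{-1-\alpha}(1+|n-m|)^{-1}\leq C/n$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Put $j:=1+|n-m|$. Since $n\leq m+j$ and $m^{-\alpha}j^{-1}\leq\min\{m,j\}^{-1-\alpha}$,
\[
 n\,m^{-1-\alpha}j^{-1}\leq m^{-\alpha}j^{-1}+m^{-1-\alpha}\leq2m^{-1-\alpha}+j^{-1-\alpha}.
\]
Sum over $m$, noting that each value of $j$ occurs at most twice.
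\end{proof}

\begin{lemma}\label{A2}
Let $\alpha>0$ and $\theta,\gamma\in\R$, with $\gamma\in\pi\Z$ if $\alpha=1$. For $0<|s|\leq\frac12$ the series
\[
 \sum_{n\geq1}n^{-\alpha}\sin\bigl(2(\pi n+\theta)s-\gamma\bigr)
\]
converges, and its partial sums are bounded by $C(1+|s|^{\alpha-1})$ with $C$ independent of $s$.
\end{lemma}

\begin{proof}
Consider first the terms with $n\leq1/|s|$. If $\alpha\neq1$, their absolute values add up to at most $\sum_{n\leq1/|s|}n^{-\alpha}\leq C(1+|s|^{\alpha-1})$. If $\alpha=1$, each of them is $O(|s|)$ because $\gamma\in\pi\Z$, so they contribute $O(1)$.

The sum of the sines over any block of consecutive indices is at most $1/|\sin\pi s|\leq1/(2|s|)$ in absolute value. Summation by parts then shows that the series converges, and that the terms with $n>1/|s|$ contribute $O(|s|^{\alpha-1})$ to any partial sum.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} L. Amour and T. Raoux, Inverse spectral results for Schr\"odinger operators on the unit interval with potentials in $L^p$ spaces, Inverse Problems 23 (2007), 2367--2373.

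\bibitem{Ben} C. Bennewitz, A proof of the local Borg--Marchenko theorem, Comm. Math. Phys. 218 (2001), 131--132.

\bibitem{DLL} Y. Duan, Y. Li and Z. Liu, The mixed spectral problem for radial Schr\"odinger operators and Paley--Wiener spaces, arXiv:2608.12733.

\bibitem{ET} J. Eckhardt and G. Teschl, Uniqueness results for one-dimensional Schr\"odinger operators with purely discrete spectra, Trans. Amer. Math. Soc. 365 (2013), 3923--3942.

\bibitem{FY} G. Freiling and V. Yurko, Inverse Sturm--Liouville Problems and Their Applications, Nova Science, Huntington, NY, 2001.

\bibitem{GL} I. M. Gelfand and B. M. Levitan, On the determination of a differential equation from its spectral function, Izv. Akad. Nauk SSSR Ser. Mat. 15 (1951), 309--360.

\bibitem{GS} F. Gesztesy and B. Simon, Inverse spectral analysis with partial information on the potential, II. The case of discrete spectrum, Trans. Amer. Math. Soc. 352 (2000), 2765--2787.

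\bibitem{HL} H. Hochstadt and B. Lieberman, An inverse Sturm--Liouville problem with mixed given data, SIAM J. Appl. Math. 34 (1978), 676--680.

\bibitem{Hor} M. Horv\'ath, Inverse spectral problems and closed exponential systems, Ann. of Math. 162 (2005), 885--918.

\bibitem{HS} M. Horv\'ath and O. S\'af\'ar, Inverse eigenvalue problems, J. Math. Phys. 57 (2016), 112102.

\bibitem{HM} R. O. Hryniv and Ya. V. Mykytyuk, Half-inverse spectral problems for Sturm--Liouville operators with singular potentials, Inverse Problems 20 (2004), 1423--1444.

\bibitem{JL} M. Jodeit, Jr. and B. M. Levitan, The isospectrality problem for the classical Sturm--Liouville equation, Adv. Differential Equations 2 (1997), 297--318.

\bibitem{KST} A. Kostenko, A. Sakhnovich and G. Teschl, Inverse eigenvalue problems for perturbed spherical Schr\"odinger operators, Inverse Problems 26 (2010), 105013.

\bibitem{LX} Z. Liu and X.-J. Xu, The inverse eigenvalue problems for perturbed Bessel operator with mixed data, arXiv:2601.01093.

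\bibitem{PT} J. P\"oschel and E. Trubowitz, Inverse Spectral Theory, Academic Press, Boston, 1987.

\bibitem{Sakh} L. Sakhnovich, Half-inverse problems on the finite interval, Inverse Problems 17 (2001), 527--532.

\bibitem{WX} G. Wei and H.-K. Xu, Inverse spectral problem with partial information given on the potential and norming constants, Trans. Amer. Math. Soc. 364 (2012), 3265--3288.

\bibitem{XYB} X.-J. Xu, C.-F. Yang and N. Bondarenko, Inverse spectral problems for radial Schr\"odinger operators and closed systems, J. Differential Equations 342 (2023), 343--368.

\bibitem{XYBX} X.-J. Xu, C.-F. Yang, N. Bondarenko and R. Xia, Half-inverse problems for perturbed Bessel operators with a known left-hand potential, arXiv:2611.13478.

\end{thebibliography}

\end{document}
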